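\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Eg}{\mathcal E}
\newcommand{\Lie}{\mathcal L}
\newcommand{\gf}{\mathfrak g}
\newcommand{\tf}{\mathfrak t}
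\newcommand{\sfr}{\mathfrak s}
\newcommand{\zf}{\mathfrak z}
\newcommand{\lf}{\mathfrak l}
\newcommand{\cf}{\mathfrak c}
\newcommand{\af}{\mathfrak a}
\newcommand{\nf}{\mathfrak n}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}

\title[Torsion classes and generalized Ricci flow]{Torsion classes and generalized Ricci flow\\ on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group with an arbitrary torsion class. We prove that all left-invariant generalized Ricci flows in the class exist for all positive time if and only if the class has nonzero pullback under every nontrivial homomorphism $\SU(2)\to G$. The same condition characterizes the classes on which generalized scalar curvature is bounded above. For semisimple $G$ and every class outside an explicit algebraic hypersurface, all solutions converge smoothly to Bismut--Ricci-flat pairs. This extends a theorem of Chen, Yu, Chen and Ni from the definite classes to an open dense set, and it determines exactly the classes with convergent flows on products of copies of $\SU(2)$. Long-time existence does not imply convergence: on $\SU(3)\times\SU(2)\times\SU(2)$ we find a class in which all solutions are immortal and some collapse. The main new tool is a second energy, built from the root system, which controls the shortest direction of the metric.
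\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ and a closed three-form $H$ on a compact manifold evolve by generalized Ricci flow when
\begin{equation}\label{eq:grf}
 \dot g=-2F,\qquad \dot H=-d\delta_gH,\qquad F=\Ric(g)-\tfrac14H_g^2,
\end{equation}
where $H_g^2(X,X)=|\iota_XH|_g^2$. The de Rham class of $H$, called the torsion class, does not change. Stationary pairs satisfy $F=0$ and $\delta_gH=0$ and are called \emph{Bismut--Ricci-flat} (BRF). The general theory is presented in~\cite{GS}. We ask how the long-time behavior of left-invariant solutions on a compact Lie group depends on the torsion class. Throughout, all pairs $(g,H)$ are left-invariant.

Fusi, Lafuente and Stanfield~\cite{FLS1} showed that a left-invariant solution can become singular only if the generalized scalar curvature
\[
 \Sg(g,H)=\scal(g)-\tfrac1{12}|H|_g^2
\]
blows up. In~\cite{FLS2} they proved that a bi-invariant metric with its Cartan three-form is dynamically stable on a compact simply connected group. Chen, Yu, Chen and Ni~\cite[Theorem~A]{CYCN} then proved the global result: on a compact semisimple group, every solution in the class of such a Cartan form, or of its negative, is immortal and converges. At the other extreme, $H=0$ gives the ordinary Ricci flow, which is singular in finite time on every nonabelian compact group~\cite{Bo15}. To our knowledge, no general result was available for the remaining classes. These include the classes whose coefficients on the simple factors have different signs. Such classes underlie the nonflat homogeneous BRF pairs of Podest\`a and Raffero~\cite{PR} and of Lauret and Will~\cite{LW}.

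Let $G$ be compact and connected. Write its Lie algebra as $\gf=\zf\oplus\gf_1\oplus\dots\oplus\gf_s$, with center $\zf$ and simple ideals $\gf_a$ having Killing forms $B_a$. Every class in $\mathrm H^3(G,\mathbb R)$ has a unique bi-invariant representative~\cite{CE}, namely
\begin{equation}\label{eq:class}
 \rho+\tau,\qquad \rho(X,Y,Z)=q([X,Y],Z),\qquad
 q|_{[\gf,\gf]}=\bigoplus_aq_a(-B_a),\qquad \tau\in\Lambda^3\zf^*,
\end{equation}
with $q_a\in\mathbb R$. We extend $q$ to $\gf$ by a fixed inner product on $\zf$, orthogonal to $[\gf,\gf]$. This does not affect $\rho$. The class is \emph{definite} if the $q_a$ are nonzero and of one sign. Thus \cite{CYCN} treats definite classes with $\zf=0$.

Call the class \emph{resonant} if its pullback under some nontrivial homomorphism $\SU(2)\to G$ is zero. Equivalently, $q$ vanishes on a subalgebra isomorphic to $\su(2)$. This confines $(q_1,\dots,q_s)$ to finitely many hyperplanes. Our first result settles long-time existence in every class.

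\begin{maintheorem}\label{thm:existence}
For a torsion class on a compact connected Lie group, the following are equivalent.
\begin{enumerate}
\item[(i)] Every solution of \eqref{eq:grf} in the class exists for all $t\ge0$.
\item[(ii)] The function $\Sg$ is bounded above on the pairs in the class.
\item[(iii)] The class is not resonant.
\end{enumerate}
\end{maintheorem}

For example, the class $(q_1,q_2)=(1,-1)$ on $\SU(2)\times\SU(2)$ contains a bi-invariant BRF pair and also contains solutions with a finite-time singularity.

Convergence involves the roots. Fix a maximal abelian subalgebra $\tf\subset\gf$ and regard the roots as real linear forms on $\tf$. A \emph{special subspace} is an intersection of hyperplanes
\begin{equation}\label{eq:walls}
 \{X\in\tf:\alpha(X)=\alpha'(X)\},\qquad \alpha\ne\alpha'\ \text{roots},
\end{equation}
where the empty intersection is $\tf$. Call the class \emph{regular} if $q$ is nondegenerate on every special subspace. Definite classes are regular. Hence the nonregular classes form the zero set of a nonzero homogeneous polynomial in $q_1,\dots,q_s$, the product of the determinants of $q$ on the special subspaces.

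\begin{maintheorem}\label{thm:convergence}
Let $G$ be compact and connected. In a regular class with $\tau=0$, every solution of \eqref{eq:grf} exists for all $t\geq0$ and converges smoothly to a BRF pair, without rescaling or pullback, and $\Sg$ attains its maximum. A class with $\tau\ne0$ contains no BRF pair.
\end{maintheorem}

The condition $\tau=0$ is automatic when $\dim\zf\le2$. Theorem~\ref{thm:convergence} therefore contains the convergence theorem of~\cite{CYCN}. When all simple factors have rank one, the two theorems give a complete answer.

\begin{maincorollary}\label{cor:su2}
Suppose that $\gf_a\simeq\su(2)$ for all $a$. Every solution in the class \eqref{eq:class} converges if and only if $\tau=0$ and $\sum_{a\in I}q_a\ne0$ for every nonempty $I\subset\{1,\dots,s\}$.
\end{maincorollary}

It is natural to expect that on a semisimple group every immortal solution converges, so that nonresonance would suffice in Theorem~\ref{thm:convergence}. This is false.

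\begin{maintheorem}\label{thm:collapse}
Let $G=\SU(3)\times\SU(2)\times\SU(2)$, and let $q$ be $-\tr(XY)$ multiplied by $3$, $-2$ and $-2$ on the three factors. Every solution in this class is immortal. There are solutions in the class for which $g_t$ is bounded above, $\scal(g_t)$ and $|H_t|_{g_t}$ are bounded, and $\Vol(g_t)\to0$ as $t\to\infty$.
\end{maintheorem}

We do not know whether every nonregular class contains a nonconvergent solution. The question of convergence thus remains open for the other nonresonant classes on the exceptional hypersurface.

We now describe the proofs. Theorem~\ref{thm:existence} is analogous to the theorem of Wang and Ziller~\cite{WZ} relating bounded scalar curvature to the absence of intermediate subgroups. We extract a subalgebra from a degenerating sequence of metrics as in~\cite{WZ,BWZ}, and the use of the \L ojasiewicz inequality near abelian subalgebras goes back to B\"ohm~\cite{Bo04}. The new point is that the sequence yields $\su(2)$ subalgebras so short that $H$ has period zero on them.

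For Theorem~\ref{thm:convergence} we take from~\cite{CYCN} the monotone energy $\Eg$ and the final \L ojasiewicz argument. The proof in~\cite{CYCN} rests on properness of $\Eg$. When the $q_a$ have mixed signs, $\Eg$ is not proper, and even the set of stationary pairs is noncompact (Remark~\ref{rem:noncompact}). We construct a second function $\Psi$, comparable to the reciprocal of the smallest eigenvalue of $g$, and prove that $\Psi-\Sg$ is nonincreasing while this eigenvalue is small. Its derivative is controlled by the failure of one left-invariant field to be a symmetry. A flat blow-up limit shows that this failure is controlled by $F$ and $\delta_gH$.

The solutions in Theorem~\ref{thm:collapse} lie in a family known in physics as current--current deformations of Wess--Zumino--Witten models with unequal levels; see Georgiou and Sfetsos~\cite{GeSf} and Sagkrioti, Sfetsos and Siampos~\cite{SSS}. We rule out stationary limits by means of a Killing field that is null for $q$.

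Section~\ref{sec:prelim} collects the variational and Bochner identities. Theorem~\ref{thm:existence} is proved in Section~\ref{sec:existence}, Theorem~\ref{thm:convergence} and Corollary~\ref{cor:su2} in Section~\ref{sec:convergence}, and Theorem~\ref{thm:collapse} in Section~\ref{sec:collapse}.

\section{Preliminaries}\label{sec:prelim}

We first fix conventions, and then adapt three tools of~\cite{CYCN} to arbitrary classes.

Let $n=\dim G$ and fix a bi-invariant metric $Q$. Unmarked norms and orthogonal complements refer to $Q$. The norm $|\cdot|_g$ is the full tensor norm, and $|\cdot|_\Lambda^2=|\cdot|_g^2/p!$ is the exterior norm on $p$-forms. We write $\delta=\delta_g$. The letters $c,C$ denote positive constants that may change from line to line. For sequences we suppress the index and pass to subsequences freely.

Elements of $\gf$ are left-invariant fields. They are divergence-free, and $\Lie_Z$ acts on invariant tensors as the derivation induced by $\ad Z$. The invariant closed forms in the class \eqref{eq:class} are $H=\rho+\tau+d\beta$ with $\beta\in\Lambda^2\gf^*$. Given $\beta$, define the bilinear form
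\[
 \omega=q+\beta,\qquad\text{so that}\qquad \omega(X,Y)+\omega(Y,X)=2q(X,Y).
\]
For $Z\in\gf$ one has $d(q(Z,\cdot))=-\iota_Z\rho$. Cartan's formula therefore gives
\begin{equation}\label{eq:cartan}
 d\bigl(\omega(Z,\cdot)\bigr)+\iota_Z(\rho+d\beta)=\Lie_Z\beta.
\end{equation}

The first variation of $\Sg$ in the variables $(g,\beta)$ is
\begin{equation}\label{eq:variation}
 d\Sg(v,b)=-\langle F,v\rangle_g-\langle\delta H,b\rangle_\Lambda .
\end{equation}
This follows from the usual variation formulas, because invariant divergence terms vanish; see \cite[Corollary~3.3]{FLS2} and \cite[Lemma~3.4]{CYCN}. The system $\dot g=-2F$, $\dot\beta=-\delta H$ induces \eqref{eq:grf}. By \eqref{eq:variation} it is the ascending gradient flow of $\Sg$ for the metric $\frac12|\dot g|_g^2+|\dot\beta|_\Lambda^2$, and
\begin{equation}\label{eq:monotone}
 \dot\Sg=2|F|_g^2+|\delta H|_\Lambda^2 .
\end{equation}

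We use the \L ojasiewicz inequality~\cite{Lo} in the following form. If $f$ is real analytic near $p$, there are $\eta\in(0,1)$ and $C$ with $|f-f(p)|^{1-\eta}\le C|df|$ near $p$.

\begin{lemma}\label{lem:basic}
A solution along which $\Sg$ is bounded above is immortal. If an immortal solution has an accumulation point $p=(g_\infty,H_\infty)$ as $t\to\infty$, with $g_\infty$ positive definite, then it converges smoothly to $p$, and $p$ is BRF.
\end{lemma}
\begin{proof}
If $\Sg$ is bounded, \eqref{eq:monotone} shows that $|\dot g|_g$ and $|\dot\beta|_\Lambda$ are integrable on every finite time interval. On such an interval the metrics are uniformly equivalent and $\beta$ is bounded, so the solution continues.

Near $p$, both $|d\Sg|$ and the speed $|(\dot g,\dot H)|$ are at most $C\dot\Sg^{1/2}$, by \eqref{eq:variation} and \eqref{eq:monotone}. The function $f=\Sg(p)-\Sg$ decreases to zero along the solution. If it reaches zero, the solution is stationary. Otherwise the \L ojasiewicz inequality gives $|(\dot g,\dot H)|\le-C\frac d{dt}f^\eta$ on a fixed neighborhood of $p$. From a time at which the solution is close enough to $p$, it therefore cannot leave this neighborhood, and it has finite length. Hence it converges to $p$, which must be stationary. Convergence of invariant tensors at the identity is smooth convergence on $G$.
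\end{proof}

For vector fields $X,W$ on $G$, put
\[
 D(X,W)=\tfrac12|\Lie_Xg|_g^2+\tfrac12|dW^\flat-\iota_XH|_g^2 .
\]
The next identity is the computation of \cite[Proposition~3.3]{CYCN}, without the assumption that $X$ is Killing.

\begin{lemma}\label{lem:bochner}
If $X$ and $W$ are divergence-free, then
\begin{equation}\label{eq:bochner}
 \int_G\bigl(2F(W,W)-2F(X,X)+2\,\delta H(X,W)\bigr)\,dV_g=\int_G\bigl(D(X,W)-D(W,X)\bigr)\,dV_g .
\end{equation}
For $X,W\in\gf$ the two integrands are constant, and hence equal.
\end{lemma}
\begin{proof}
The integrated Bochner formula for a divergence-free field gives
\[
 \int_G4F(X,X)=\int_G\bigl(|dX^\flat|_g^2-|\Lie_Xg|_g^2-|\iota_XH|_g^2\bigr),
\]
and likewise for $W$. Pairing $H$ with $d(X^\flat\wedge W^\flat)$ gives
\[
 \int_G2\,\delta H(X,W)=\int_G\bigl(\langle\iota_WH,dX^\flat\rangle_g-\langle\iota_XH,dW^\flat\rangle_g\bigr).
\]
Combining the three formulas and completing the squares proves \eqref{eq:bochner}.
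\end{proof}

For a $Q$-orthonormal basis $e_i$ of $\gf$, define
\[
 \Eg(g,\beta)=\sum_i\bigl(|e_i|_g^2+|\omega(\cdot,e_i)|_g^2\bigr).
\]
In a definite class, the minimum of $\Eg$ over the potentials of $H$ is the energy of~\cite{CYCN}. Its monotonicity needs no sign condition.

\begin{lemma}\label{lem:energy}
Let $\tau=0$, and let $(g_t,H_t)$ be a solution with $H_0=\rho+d\beta^0$. There is a smooth family $\beta_t$ with $H_t=\rho+d\beta_t$ and $\dot\beta=-\delta H+d\gamma_t$, $\gamma_t\in\gf^*$, such that $\Eg(g_t,\beta_t)$ is nonincreasing and at most $\Eg(g_0,\beta^0)$. In particular,
\begin{equation}\label{eq:upper}
 g_t\le CQ,\qquad |\omega(X,V)|\le C\,|X|_g\,|V|\qquad(X,V\in\gf),
\end{equation}
and $H_t$ is bounded in the $Q$-norm.
\end{lemma}
\begin{proof}
Solve $\dot\beta=-\delta H$ from $\beta^0$, and at each time add the element of $d\gf^*$ that minimizes $\Eg$. The minimizer depends smoothly on $t$, because $\Eg$ is a strictly convex quadratic function of $\beta$.

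For a right-invariant field $X$, put $\xi_X=\omega(\cdot,X)=q(X,\cdot)-\iota_X\beta$. Here $d(q(X,\cdot))=\iota_X\rho$ and $\Lie_X\beta=0$, so $d\xi_X=\iota_XH$. Let $X_i$ be the right-invariant extension of $e_i$. Since $Q$ is bi-invariant, $\sum_i(|X_i|_g^2+|\xi_{X_i}|_g^2)=\Eg$ at every point of $G$.

The map $X\mapsto\delta\xi_X$ commutes with left translations. Hence $\delta\xi_X=\gamma(X)$ for a left-invariant one-form $\gamma$. Varying $\beta$ in the direction $d\gamma$ changes $\xi_X$ by $-\iota_Xd\gamma=d\delta\xi_X$. Minimality then gives $\sum_i\int_G(\delta\xi_{X_i})^2=0$, so the fields $W_i=\xi_{X_i}^\sharp$ are divergence-free.

By minimality, the term $d\gamma_t$ does not contribute to $\dot\Eg$. The rest of $\dot\beta$ changes $\xi_X$ at the rate $\iota_X\delta H$. Thus $\Vol(g)\dot\Eg$ is the sum over $i$ of the left side of \eqref{eq:bochner} for $(X_i,W_i)$. Since $D(X_i,W_i)=0$, this sum is nonpositive. The bounds follow from the definition of $\Eg$.
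\end{proof}

\section{Scalar curvature and long-time existence}\label{sec:existence}

In this section we prove Theorem~\ref{thm:existence}. We first bound the curvature in a nonresonant class, and then construct a singular solution in a resonant one.

Given $g$, choose a $Q$-orthonormal basis with $g(e_i,e_j)=x_i\delta_{ij}$ and $x_1\le\dots\le x_n$. The numbers $\theta_{ijk}=Q([e_i,e_j],e_k)$ are alternating and bounded. The $g$-orthonormal frame $E_i=e_i/\sqrt{x_i}$ has structure constants
\[
 \mu_{ij}^k=\theta_{ijk}\sqrt{\frac{x_k}{x_ix_j}} .
\]
The standard formula $\scal(g)=-\frac12\tr_gB_\gf-\frac14\sum(\mu_{ij}^k)^2$, see~\cite{WZ}, becomes
\begin{equation}\label{eq:scal}
 \scal(g)=\sum_{i<j<k}\theta_{ijk}^2\left(\frac2{x_k}-\frac{(x_k-x_i-x_j)^2}{2x_ix_jx_k}\right).
\end{equation}
Put $m=\max_{i<j<k}\theta_{ijk}^2/x_k$. On a set of pairs where $\Sg$ is bounded below, \eqref{eq:scal} gives
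\begin{equation}\label{eq:negative}
 |H|_g^2+\sum_{i<j<k}\theta_{ijk}^2\frac{(x_k-x_i-x_j)^2}{x_ix_jx_k}\le C(1+m).
\end{equation}
In particular,
\begin{equation}\label{eq:upward}
 (\mu_{ij}^k)^2\le C(1+m)\qquad\text{whenever }x_k\ge4\max(x_i,x_j).
\end{equation}

We also need the stability of homomorphisms from a semisimple Lie algebra. \emph{If a sequence of Lie brackets on $\mathbb R^n$ converges to $\mu_\infty$, then every homomorphism $\su(2)\to(\mathbb R^n,\mu_\infty)$ is a limit of homomorphisms for the brackets of the sequence.} This holds because $\mathrm H^2(\su(2),\mathbb R^n)=0$ for every representation; see~\cite{CSS}.

\begin{proposition}\label{prop:bound}
In a nonresonant class, $m$ is bounded on every set of pairs on which $\Sg$ is bounded below. On such a set $\scal(g)$, $|H|_g$ and $\Sg$ are bounded.
\end{proposition}
\begin{proof}
The second assertion follows from the first by \eqref{eq:scal} and \eqref{eq:negative}. Suppose that $m\to\infty$ along a sequence with $\Sg$ bounded below.

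\emph{The scale of the curvature.} We may assume that the bases converge and that $m$ is attained at a fixed triple $i<j<k$. Put $\epsilon=x_k$, so that $\epsilon\to0$. We may also assume that each ratio $x_l/\epsilon$ has a limit in $[0,\infty]$. Let $J$ be the set of indices with finite limit. It contains $i,j,k$.

Let $u,v\in J$. If $l\in J$, maximality gives $\theta_{uvl}^2\le Cm\epsilon=C\theta_{ijk}^2$. If $l\notin J$, then \eqref{eq:upward} gives $\theta_{uvl}^2\le Cm\,x_ux_v/x_l\le C\theta_{ijk}^2$. Thus the differential of the polynomial $Q([X,Y],Z)$ on $\gf^3$ at the point $(e_i,e_j,e_k)$ is at most $C$ times the absolute value of the polynomial there. This value is nonzero, so by the \L ojasiewicz inequality it cannot tend to zero. Hence $\lim\theta_{ijk}\ne0$, and $m\le C/\epsilon$.

\emph{A short subalgebra.} Put $y_l=\max(x_l/\epsilon,1)$ and $f_l=e_l/\sqrt{y_l}$. Then $|f_l|_g^2\le\epsilon$. The basis $f_l$ has structure constants $\theta_{uvl}\sqrt{y_l/(y_uy_v)}$. They are bounded when $y_l\le4\max(y_u,y_v)$. Otherwise $x_l=\epsilon y_l\ge4\max(x_u,x_v)$, and their squares are at most $\epsilon(\mu_{uv}^l)^2\le C$. They therefore converge to a Lie bracket $\mu_\infty$ on $\mathbb R^n$.

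The constants with $u\notin J$ and $l\in J$ tend to zero, so the basis vectors with indices outside $J$ span an ideal for $\mu_\infty$. After a rescaling of its basis, the quotient has the alternating structure constants $\lim\theta_{uvl}$, $u,v,l\in J$. It is therefore a compact nonabelian Lie algebra and contains $\su(2)$. By Levi's theorem this copy lifts to $(\mathbb R^n,\mu_\infty)$. Stability now gives injective homomorphisms $\varphi:\su(2)\to\gf$ with bounded coefficients in the bases $f_l$. If $v_1,v_2,v_3$ is a standard basis of $\su(2)$, with $[v_1,v_2]=v_3$, then $|\varphi v_a|_g\le C\sqrt\epsilon$.

\emph{The period of $H$.} The forms $\tau$ and $d\beta$ pull back to zero on $\su(2)$. Since $|H|_g\le C/\sqrt\epsilon$ by \eqref{eq:negative}, we obtain
\[
 |q(\varphi v_3,\varphi v_3)|=|H(\varphi v_1,\varphi v_2,\varphi v_3)|\le C\epsilon\longrightarrow0 .
\]
The left side takes only finitely many values, because each $\gf_a$ carries finitely many representations of $\su(2)$ up to equivalence. So it is eventually zero. The invariant form $\varphi^*q$ then vanishes, and the class is resonant, a contradiction.
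\end{proof}

\begin{proposition}\label{prop:singular}
Every resonant class contains a solution with finite maximal existence time.
\end{proposition}
\begin{proof}
\emph{An invariant family.} Let $q$ vanish on $\lf\simeq\su(2)$, let $L\subset G$ be the corresponding subgroup, and equip $\lf$ with $\langle\cdot,\cdot\rangle=-B_\lf$. Define a two-form $\beta_0$ by $\beta_0(Z,\cdot)=-q(Z,\cdot)$ for $Z\in\lf$ and $\beta_0=0$ on $\lf^\perp\times\lf^\perp$. It is $\Ad(L)$-invariant. By \eqref{eq:cartan}, the form $H_B=\rho+\tau+d\beta_0$ is basic for the principal bundle $G\to G/L$.

The algebra $\lf$ has no nonzero invariant two-form. Hence the $\Ad(L)$-invariant pairs $(g,\beta)$ are exactly
\[
 g=g_B+a\langle\vartheta,\vartheta\rangle,\qquad
 \beta=\beta_0+\beta_B+\langle\zeta\wedge\vartheta\rangle,\qquad \vartheta=\vartheta_0+A .
\]
Here $a>0$, the metric $g_B$ and the two-form $\beta_B$ are invariant tensors on $G/L$, the form $\vartheta_0$ is the orthogonal projection onto $\lf$, and $A,\zeta:\gf/\lf\to\lf$ are equivariant linear maps. The flow preserves this family. On it, the flow is the gradient flow of $\Sg$ for the induced metric
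\begin{equation}\label{eq:induced}
 \frac{3\dot a^2}{2a^2}+a|\dot A|^2+\frac12|\dot g_B|^2
 +\bigl|\dot\beta_B+\langle\zeta\wedge\dot A\rangle\bigr|_\Lambda^2+\frac{|\dot\zeta|^2}{a}.
\end{equation}
In this proof, norms are taken with respect to $g_B$ and $\langle\cdot,\cdot\rangle$.

Let $\Omega$ and $d^\vartheta$ be the curvature and covariant differential of the connection $\vartheta$. Then
\[
 H=\bigl(H_B+d\beta_B-\langle\zeta\wedge\Omega\rangle\bigr)+\langle d^\vartheta\zeta\wedge\vartheta\rangle
   -\tfrac12\langle\zeta\wedge[\vartheta\wedge\vartheta]\rangle .
\]
The three terms have zero, one and two vertical arguments, so they are orthogonal. The last has squared exterior norm $|\zeta|^2/(2a^2)$, by the normalization of $\langle\cdot,\cdot\rangle$. The fibers are totally geodesic with scalar curvature $3/(4a)$. O'Neill's formula therefore gives
\begin{equation}\label{eq:bundle}
\begin{aligned}
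 \Sg={}&\frac3{4a}-\frac{|\zeta|^2}{4a^2}-\frac{|d^\vartheta\zeta|_\Lambda^2}{2a}-\frac a2|\Omega|_\Lambda^2\\
 &+\scal(g_B)-\frac12\bigl|H_B+d\beta_B-\langle\zeta\wedge\Omega\rangle\bigr|_\Lambda^2 .
\end{aligned}
\end{equation}

\emph{Extinction of the fibers.} Put $y=(A,\zeta/a,g_B,\beta_B)$. Fix a value $y_0$ and a compact neighborhood $\mathcal K$ of it. For $y\in\mathcal K$ and $0<a\le1$, the partial derivatives of \eqref{eq:bundle} in the variables $(a,\zeta,A,g_B,\beta_B)$ satisfy
\[
 \partial_a\Sg=-\frac3{4a^2}+O(a^{-1}),\qquad
 \partial_\zeta\Sg=-\frac\zeta{2a^2}+O(1),\qquad \partial_A\Sg=O(a),
\]
and the other two are $O(1)$. With $\nu=\dot\beta_B+\langle\zeta\wedge\dot A\rangle$, the gradient equations for \eqref{eq:induced} are
\[
 \dot a=\tfrac23a^2\partial_a\Sg,\quad \dot\zeta=a\,\partial_\zeta\Sg,\quad
 \dot g_B=2\partial_{g_B}\Sg,\quad \nu=\partial_{\beta_B}\Sg,\quad
 a\dot A=\partial_A\Sg+O(|\zeta||\nu|).
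\]
Thus $\dot A$, $\dot g_B$ and $\dot\beta_B$ are bounded, while
\[
 \dot a=-\frac12+O(a),\qquad \dot\zeta=-\frac\zeta{2a}+O(a).
\]
The singular terms cancel in the derivative of $\zeta/a$. Hence $|\dot y|\le C$, with $C$ depending only on $\mathcal K$.

Start at $y_0$ with $a=a_0$ small. While $y\in\mathcal K$ we have $\dot a\le-1/4$, and in time $4a_0$ the variable $y$ moves by at most $4Ca_0$, so it cannot leave $\mathcal K$. Since $a$ must remain positive, the maximal existence time is at most $4a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Proposition~\ref{prop:bound}, applied to the set $\{\Sg\ge0\}$, shows that (iii) implies (ii). Lemma~\ref{lem:basic} shows that (ii) implies (i). Proposition~\ref{prop:singular} shows that (i) implies (iii).
\end{proof}

\section{A second energy and global convergence}\label{sec:convergence}

By Lemmas~\ref{lem:basic} and~\ref{lem:energy}, an immortal solution with $\tau=0$ converges once $r=\sqrt{x_1}$ is bounded away from zero. In this section we prove this bound in regular classes.

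For $X\in\tf$, let $\sfr(X)$ be the smallest special subspace containing $X$. Two roots that agree at $X$ agree on $\sfr(X)$. Since $-\alpha$ is a root whenever $\alpha$ is, a root that vanishes at $X$ also vanishes on $\sfr(X)$.

\begin{lemma}\label{lem:regular}
A regular class is not resonant.
\end{lemma}
\begin{proof}
Suppose that $q$ vanishes on $\lf\simeq\su(2)$. After conjugation, $\lf$ contains $X\in\tf\setminus\{0\}$ with $X=[e,f]$, where $e,f\in\lf\otimes\mathbb C$ and $e$ is an eigenvector of $\ad X$ with nonzero eigenvalue. The roots occurring in $e$ agree at $X$, so every $V\in\sfr(X)$ acts on $e$ by a scalar. Hence $q(V,X)=q([V,e],f)$ is a multiple of $q(e,f)=0$. Thus $q$ is degenerate on $\sfr(X)$.
\end{proof}

Regularity enters the definition of the second energy through the following function. We write $\grad$ for the gradient with respect to $q$.

\begin{lemma}\label{lem:phi}
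In a regular class there is a smooth positive function $\phi$ on $\tf\setminus\{0\}$, positively homogeneous of degree one, such that $\grad\phi$ takes values in $\sfr(X)$ on a neighborhood of each $X\ne0$.
\end{lemma}
\begin{proof}
Consider more generally a real quadratic space $V$ with finitely many linear hyperplanes, such that the form is nondegenerate on $V$ and on all their intersections. Let $\sfr(X)$ be the intersection of the hyperplanes containing $X$. Call a smooth function \emph{adapted} if, near each point $X$ of its domain, its gradient takes values in $\sfr(X)$. We prove two statements by induction on $\dim V$.
\begin{enumerate}
\item[(a)] Every neighborhood of a point $X\in V$ contains the compact support of an adapted function $f\ge0$ with $f(X)>0$.
\item[(b)] There is a positive adapted function on $V\setminus\{0\}$, homogeneous of degree one.
\end{enumerate}
Both are trivial for $V=0$.

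Let $X\ne0$ and $\sfr=\sfr(X)$. Let $V'$ be the orthogonal complement of $\sfr$ for the given form, so that $V=\sfr\oplus V'$. The hyperplanes containing $\sfr$ cut out hyperplanes in $V'$ whose intersections are again nondegenerate. Take any bump function $f_1$ at $X$ in $\sfr$ and, by induction, an adapted bump function $f_2$ at $0$ in $V'$. Put $f(X_1+X_2)=f_1(X_1)f_2(X_2)$. If the supports are small, every hyperplane meeting the support of $f$ contains $\sfr$. On that support $\sfr(X_1+X_2)=\sfr\oplus\sfr(X_2)$, with $\sfr(X_2)$ computed in $V'$. So $f$ is adapted, which proves (a) for $X\ne0$.

A finite sum $f$ of such functions has compact support in $V\setminus\{0\}$ and is positive on a Euclidean unit sphere. Then $\phi(X)=\int_0^\infty f(tX)\,t^{-2}dt$ proves (b). Finally, composing $\phi$ with a cutoff function equal to one near zero proves (a) for $X=0$.
\end{proof}

The next two lemmas describe the geometry at the scale $r$ and its linearized equations.

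\begin{lemma}\label{lem:flat}
Consider a sequence of pairs in a nonresonant class, with $\Sg$ bounded below and $r\to0$. Along a subsequence, $r\mu_{ij}^k$ converges to the structure constants of a flat metric Lie algebra $\gf_\infty$, and $r|H|_g\to0$. Let $I$ be the set of indices with $\lim r/\sqrt{x_i}>0$, and let $\af\subset\gf_\infty$ be spanned by the corresponding basis vectors. Then $\gf_\infty$ is unimodular and every element of $\af$ is parallel.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:bound}, $m$ and $|H|_g$ are bounded. By \eqref{eq:upward},
\begin{equation}\label{eq:mu}
 |\mu_{ij}^k|\le C+\frac{2|\theta_{ijk}|}{\sqrt{\min(x_i,x_j)}},
\end{equation}
and the second term can be omitted if $x_k\ge4\max(x_i,x_j)$. So $r\mu_{ij}^k$ is bounded. It tends to zero in the following cases.
\begin{itemize}
\item If $i,j\notin I$, by \eqref{eq:mu}.
\item If $i,j\in I$ and $k\notin I$, by \eqref{eq:upward}.
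\item If $i,j,k\in I$, because $\theta_{ijk}^2\le Cr^2$.
\item If $i,k\in I$ and $j\notin I$, because $r|\mu_{ij}^k|\le C\sqrt{x_k/x_j}$.
\end{itemize}
For $i\in I$ and $j<k$ outside $I$, \eqref{eq:negative} gives
\[
 r\,|\mu_{ij}^k+\mu_{ik}^j|=r\,|\theta_{ijk}|\frac{x_k-x_j}{\sqrt{x_ix_jx_k}}
 \le Cr+Cr\sqrt{\frac{x_i}{x_jx_k}}\longrightarrow0 .
\]
Thus $\gf_\infty$ is the orthogonal sum of the abelian subalgebra $\af$ and an abelian ideal $\nf$, on which $\af$ acts by skew-symmetric maps. This is Milnor's form of a flat metric Lie algebra~\cite{Mi}. Its connection is $\nabla_A=\ad A$ for $A\in\af$ and $\nabla_V=0$ for $V\in\nf$, so $\af$ consists of parallel fields.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $Y$ be a parallel element of a flat unimodular metric Lie algebra. Let $h$ be an invariant symmetric two-tensor and $b$ an invariant two-form. Suppose that both lie in the image of $\Lie_Y$ on invariant two-tensors and that $h(Y,\cdot)=b(Y,\cdot)=0$. If $\delta db=0$ and the linearized Ricci tensor vanishes on $h$, then $h=b=0$.
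\end{lemma}
\begin{proof}
By unimodularity, integration by parts holds pointwise for invariant tensors. The operator $\Lie_Y=\nabla_Y$ is skew-symmetric, so its image meets its kernel trivially.

From $\delta db=0$ we get $db=0$. Then $\Lie_Yb=\iota_Ydb+d\iota_Yb=0$, and so $b=0$.

The trace of $h$ is constant, so the linearized Ricci equation reads
\[
 (\nabla^*\nabla h)(U,V)+(\nabla_U\dv h)(V)+(\nabla_V\dv h)(U)=0 .
\]
Take $U=Y$. Since $Y$ is parallel and $h(Y,\cdot)=0$, this gives $\nabla_Y\dv h=0$. But $\dv h$ lies in the image of $\Lie_Y$, because $Y$ is Killing. Hence $\dv h=0$, and then $\nabla h=0$. In particular $\Lie_Yh=0$, so $h=0$.
\end{proof}

We can now define the second energy. Fix a maximal solution in a regular class with $\tau=0$, and use the potentials of Lemma~\ref{lem:energy}. Note that $q$ is nondegenerate on $\gf$, since it is nondegenerate on $\tf$. For $X,U\in\gf$ put
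\[
 N(X,U)=|X|_g^2+|q(U,\cdot)-\omega(X,\cdot)|_g^2 .
\]
Let $U_\tf$ be the orthogonal projection of $U$ onto $\tf$, set $\phi(0)=0$, and define
\begin{equation}\label{eq:psi}
 \Psi=\max\Bigl\{\phi(2X-U_\tf)-\tfrac12N(\Ad_aX,\Ad_aU):\ a\in G,\ X\in\tf,\ U\in\gf,\ |U|\le|X|\Bigr\}.
\end{equation}
On this domain $c|X|\le\phi(2X-U_\tf)\le C|X|$ and $N\ge r^2|X|^2$. So the maximum exists, $\Psi\le Cr^{-2}$, and $\Psi$ is locally Lipschitz in $t$.

\begin{proposition}\label{prop:psi}
There are $r_0,c>0$ such that $\Psi\ge cr^{-2}$ whenever $r<r_0$, and $\dot\Psi\le\dot\Sg$ at almost every time at which $r<r_0$.
\end{proposition}
\begin{proof}
\emph{The size of a maximizer.} Choose $(a,X,U)$ so that $\Ad_aX$ is a multiple of $e_1$ and the second term of $N(\Ad_aX,\Ad_aU)$ vanishes. By \eqref{eq:upper}, $|U|\le Cr|X|$, so this choice is admissible for small $r$. Optimizing over $|X|$ gives $\Psi\ge cr^{-2}$.

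Now let $(a,X,U)$ be a maximizer at a given time. Pulling back the whole solution by $\Ad_a$ changes neither $\Psi$, $\Sg$, $r$ nor the constants in \eqref{eq:upper}. We may therefore take $a=e$. Scaling $(X,U)$ shows that $\phi(2X-U_\tf)=N(X,U)=2\Psi$. Together with \eqref{eq:upper}, this gives for small $r$
\begin{equation}\label{eq:sizes}
 c\le r^2|X|\le C,\qquad c\le r|X|_g\le C,\qquad |U|\le Cr^{-1}.
\end{equation}
In particular, the constraint $|U|\le|X|$ is strict.

Suppose that the second assertion fails for every $r_0$. Then there is a sequence of times at which $\Psi$ is differentiable, $\dot\Psi>\dot\Sg$ and $r\to0$. Choose maximizers as above, with $\hat X=X/|X|\to X_\infty\in\tf$. Put $\sfr=\sfr(X_\infty)$, and let $\cf$ be the centralizer of $\sfr$ in $\gf$. Then $\cf^\perp$ is a sum of root spaces, it is also $q$-orthogonal to $\cf$, and $\ad\hat X$ has uniformly bounded inverse on it. Hence, by \eqref{eq:sizes},
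\[
 U=U_0+[X,\Gamma],\qquad U_0\in\cf,\quad \Gamma\in\cf^\perp,\quad |\Gamma|\le Cr .
\]

\emph{The equations at a maximizer.} Let $P:\gf\to\sfr$ be the $q$-orthogonal projection. By Lemma~\ref{lem:phi}, $\phi=\phi\circ P$ on a conic neighborhood of $X_\infty$ in $\tf$. Every $X'\in\cf$ can be moved into $\tf$ by the connected subgroup with Lie algebra $\cf$, and this subgroup fixes $\sfr$ pointwise. Moving $(X',U')\in\cf\times\gf$ in this way and compensating with $a$ produces a competitor in \eqref{eq:psi}. If $(X',U')$ is near $(X,U)$, the first two entries lie in the region where $\phi=\phi\circ P$ applies, and the value of the competitor is
\[
 \phi\bigl(P(2X'-U')\bigr)-\tfrac12N(X',U').
\]
This function on $\cf\times\gf$ therefore has a local maximum at $(X,U)$. Put
\[
 Z=\grad\phi\bigl(P(2X-U)\bigr)\in\sfr,\qquad W^\flat=q(U,\cdot)-\omega(X,\cdot).
\]
By homogeneity $|Z|\le C$, and so $|Z|_g\le C$.

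Variation of $U$ gives $W=-Z$. Variation of $X$ in $\cf$ then gives $2q(Z,V)=g(X,V)+\omega(V,Z)$, that is,
\[
 g(X,V)=\omega(Z,V)\qquad(V\in\cf).
\]
Variation of $a$ in \eqref{eq:psi} gives, for every $V\in\gf$,
\[
 g(X,[V,X])+\omega([V,X],Z)=q(Z,[V,U])=q\bigl([V,X],[\Gamma,Z]\bigr),
\]
where we used $[Z,X]=[Z,U_0]=0$. The vectors $[V,X]$ fill out $\cf^\perp$, where $\omega(\cdot,Z)=-\omega(Z,\cdot)$. Moreover $[\Gamma,Z]\in\cf^\perp$.

Define $\beta'=\beta+q(\Gamma,[\cdot,\cdot])$ and $\omega'=q+\beta'$. The added form is exact, so $H=\rho+d\beta'$. The three conditions now combine into two identities on all of $\gf$:
\begin{equation}\label{eq:EL}
 g(X,\cdot)=\omega'(Z,\cdot),\qquad g(Z,\cdot)=\omega'(X,\cdot)-q(U_0,\cdot).
\end{equation}
Put $h=\Lie_Zg$ and $b=\Lie_Z\beta'$. Since $Z$ commutes with $X$ and $U_0$, applying $\Lie_Z$ to \eqref{eq:EL} gives
\begin{equation}\label{eq:gauge}
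 h(X,\cdot)=b(Z,\cdot),\qquad b(X,\cdot)=h(Z,\cdot).
\end{equation}

\emph{The derivative of $\Psi$.} At a time of differentiability, $\dot\Psi=-\frac12\partial_tN(X,U)$ with $X$ and $U$ held fixed. The term $d\gamma_t$ in $\dot\beta$ contributes a multiple of $\gamma_t([X,W])$, which is zero because $W=-Z$. Hence
\[
 \partial_tN=2F(W,W)-2F(X,X)+2\,\delta H(X,W)=D(X,W)-D(W,X)
\]
by Lemma~\ref{lem:bochner}. By \eqref{eq:cartan} and \eqref{eq:EL}, $dX^\flat-\iota_WH=b$. Writing $\sigma^2=|h|_g^2+|b|_g^2$, we obtain
\[
 \dot\Psi\le\tfrac12D(W,X)=\tfrac14\sigma^2 .
\]
Our assumption $\dot\Psi>\dot\Sg$ and \eqref{eq:monotone} now give
\begin{equation}\label{eq:small}
 \sigma>0,\qquad |F|_g+|\delta H|_g\le C\sigma .
\end{equation}

\emph{Passage to the flat limit.} Since $\Sg$ is nondecreasing, Lemmas~\ref{lem:regular} and~\ref{lem:flat} apply. Express all tensors in the frames $E_i$. We may assume that $X/|X|_g\to Y$ and $(h,b)/\sigma\to(h_\infty,b_\infty)\ne0$. We check that these limits satisfy the hypotheses of Lemma~\ref{lem:linear} on $\gf_\infty$.

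The first identity in \eqref{eq:EL} gives $|g(X,V)|\le C|V|$, because $\omega$, $\Gamma$ and $Z$ are bounded in the $Q$-norm. The $j$-th coordinate of $X/|X|_g$ is therefore $O(r/\sqrt{x_j})$. Hence $Y\in\af$, and $Y$ is parallel. Dividing \eqref{eq:gauge} by $\sigma|X|_g$ gives $h_\infty(Y,\cdot)=b_\infty(Y,\cdot)=0$.

By \eqref{eq:sizes}, the matrices of $\ad\hat X$ in the frames $E_i$ converge to a positive multiple of $\ad Y$ in $\gf_\infty$. Their eigenvalues $i\alpha(\hat X)$, where $\alpha$ is a root or zero, form clusters around the numbers $i\alpha(X_\infty)$. The spectral projections of these clusters converge, by the Cauchy integral formula. Since $Z\in\sfr(X_\infty)$, the operator $\ad Z$ acts on each cluster by a bounded scalar. Consequently $\ad Z$ is bounded in the operator norm of $g$.

On two-tensors, the eigenvalues of $\Lie_{\hat X}$ are $i(\alpha-\alpha')(\hat X)$, with $\alpha,\alpha'$ roots or zero. The cluster at zero consists of the differences that vanish at $X_\infty$, and these vanish at $Z$. Its spectral projection therefore annihilates $h$ and $b$. In the limit, $h_\infty$ and $b_\infty$ have no component in the kernel of the skew-symmetric operator $\Lie_Y$. So they lie in its image.

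Finally, $F$ and $\delta H$ are smooth functions of the structure constants and of the components of $g$ and $H$, and they are homogeneous of degree two in $(\mu,H)$. They are equivariant under automorphisms of $\gf$, and $\Lie_ZH=db$. Hence their linearization in the direction $(h,db)$ equals $(\Lie_ZF,\Lie_Z\delta H)$. Its norm is at most $C\sigma$, by \eqref{eq:small} and the bound on $\ad Z$. Multiply this identity by $r^2/\sigma$. By homogeneity, we obtain the linearization at the data $(r\mu,rH)$ in the direction $(h,d_{r\mu}b)/\sigma$, where $d_{r\mu}$ is the differential of the bracket $r\mu$. Its norm is $O(r^2)$. The data converge to $\gf_\infty$ with zero three-form. In the limit, the linearized Ricci tensor vanishes on $h_\infty$, and $\delta db_\infty=0$.

Lemma~\ref{lem:linear} gives $h_\infty=b_\infty=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
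\emph{Convergence.} Let the class be regular with $\tau=0$. By Lemma~\ref{lem:regular} and Theorem~\ref{thm:existence}, the solution is immortal and $\Sg$ is bounded. If $r(t)<r_0$, let $t_0<t$ be the last time at which $r\ge r_0$, or $t_0=0$ if there is none. Proposition~\ref{prop:psi} gives
\[
 c\,r(t)^{-2}\le\Psi(t)\le\Psi(t_0)+\Sg(t)-\Sg(t_0)\le\max\{\Psi(0),Cr_0^{-2}\}+\sup\Sg-\Sg(0).
\]
Thus $r$ is bounded away from zero. By Lemma~\ref{lem:energy}, the solution stays in a compact set of pairs. By Lemma~\ref{lem:basic}, it converges smoothly to a BRF pair.

\emph{The maximum.} Every pair in the class flows to a critical point at which $\Sg$ is at least as large. The rational function $\Sg$ has finitely many critical values, so the largest of them is its maximum.

\emph{The central term.} Let $(g,H)$ be a BRF pair in any class, and let $W\in\gf$ be $g$-orthogonal to $[\gf,\gf]$. Then $dW^\flat=0$, so Lemma~\ref{lem:bochner} with $X=0$ gives $\Lie_Wg=0$ and $\iota_WH=0$. These fields $W$ are parallel, and hence they form an abelian complement of $[\gf,\gf]$. The forms $H$, $\rho$ and $d\beta$ vanish on this complement. Therefore $\tau=0$.
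\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:su2}]
If $\sum_{a\in I}q_a=0$, then $q$ vanishes on the diagonal subalgebra of $\bigoplus_{a\in I}\gf_a$, and Theorem~\ref{thm:existence} gives a singular solution. If $\tau\ne0$, there is no possible limit.

Conversely, let $w_a\in\tf\cap\gf_a$ be the coroots. Every special subspace is the $q$-orthogonal sum of $\zf$ and of lines spanned by vectors $\sum_{a\in I}\pm w_a$, for disjoint sets $I$. On such a line, $q$ is a nonzero multiple of $\sum_{a\in I}q_a$. If all these sums are nonzero, the class is regular and Theorem~\ref{thm:convergence} applies.
\end{proof}

\section{Indefinite classes and collapsing solutions}\label{sec:collapse}

We now prove Theorem~\ref{thm:collapse}. The solutions will be found among the minimizers of $\Eg$.

Let $G$ be semisimple and $q$ nondegenerate. Write $\gf=\gf_+\oplus\gf_-$, where $q$ is positive on the ideal $\gf_+$ and negative on the ideal $\gf_-$. Take $Q=\pm q$ on $\gf_\pm$, and put $c_Q=\tr_Q(-B_\gf)$. For a linear map $\lambda:\gf_+\to\gf_-$ of operator norm less than one, define $g_\lambda$ and $\beta_\lambda$ as follows. On each of $\gf_+$ and $\gf_-$ we set $g_\lambda=Q$ and $\beta_\lambda=0$, while
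\begin{equation}\label{eq:lambda}
 g_\lambda(X,\bar X)=\beta_\lambda(\bar X,X)=Q(\lambda X,\bar X)\qquad(X\in\gf_+,\ \bar X\in\gf_-).
\end{equation}
Put $H_\lambda=\rho+d\beta_\lambda$. These are the deformations studied in~\cite{GeSf,SSS}. With $e_a$ an orthonormal basis of $\gf_+$, define
\[
 \kappa(\lambda)=\sum_{a,b}Q\bigl(\lambda[e_a,e_b],[\lambda e_a,\lambda e_b]\bigr).
\]
The following facts are familiar in physics, where the maps in (c) give exactly marginal deformations~\cite{CS,HS}. We include proofs.

\begin{lemma}\label{lem:family}
\begin{enumerate}
\item[(a)] The flow preserves the family $(g_\lambda,H_\lambda)$.
\item[(b)] $\Sg(g_\lambda,H_\lambda)=\frac16c_Q-\frac23\kappa(\lambda)+O(|\lambda|^4)$ as $\lambda\to0$.
\item[(c)] If $\lambda$ vanishes on the root spaces and takes values in $\tf$, then $\Sg(g_\lambda,H_\lambda)=\frac16c_Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
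For a $Q$-unit vector $e\in\gf_\pm$ we have $|e|_g^2+|\omega(\cdot,e)|_g^2\ge2|\omega(e,e)|=2$, with equality exactly when $\omega(\cdot,e)=\pm g(\cdot,e)$. Thus $\Eg\ge2n$, and equality holds exactly for the pairs $(g_\lambda,\beta_\lambda)$. Lemma~\ref{lem:energy} proves (a).

Write $g=g_\lambda$ and $H=H_\lambda$. From \eqref{eq:lambda} and the formula for $d\beta$,
\begin{equation}\label{eq:Hlambda}
 H(X,X',\cdot)=\pm g([X,X'],\cdot)\qquad(X,X'\in\gf_\pm).
\end{equation}
This determines $H$. Let $\bar e_i$ be an orthonormal basis of $\gf_-$, and put
\[
 p=\sum_{a,b}|\lambda[e_a,e_b]|^2+\sum_{i,j}|\lambda^*[\bar e_i,\bar e_j]|^2 .
\]
The inverse metric has diagonal blocks $1+\lambda^*\lambda$ and $1+\lambda\lambda^*$ up to fourth order, and off-diagonal blocks $-\lambda$ and $-\lambda^*$ up to third order. Contracting, we find modulo $O(|\lambda|^4)$
\begin{gather*}
 -\tr_gB_\gf=c_Q+p,\qquad \sum(\mu_{ij}^k)^2=c_Q+2p+2\kappa,\\
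 |\rho|_g^2=c_Q+3p+2\kappa,\qquad
 \langle\rho,d\beta_\lambda\rangle_g=-3p-6\kappa,\qquad
 |d\beta_\lambda|_g^2=3p+12\kappa .
\end{gather*}
Hence $\scal(g)=\frac14c_Q-\frac12\kappa$ and $|H|_g^2=c_Q+2\kappa$ to the same order. This proves (b).

For (c), choose orthonormal bases $u_\alpha,v_\alpha$ of the real root planes, and put $w_\alpha=[u_\alpha,v_\alpha]\in\tf$. The metric equals $Q$ on the root planes, and they are $g$-orthogonal to $\tf$. The only terms of $\scal(g)$ and $|H|_g^2$ that can depend on $\lambda$ involve $u_\alpha$, $v_\alpha$ and a vector in $\tf$. By \eqref{eq:scal} and \eqref{eq:Hlambda}, they add up for each plane to $2|w_\alpha|^2-\frac12|w_\alpha|_g^2$ and $6|w_\alpha|_g^2$, respectively. Since $w_\alpha$ lies in $\gf_+$ or in $\gf_-$, we have $|w_\alpha|_g=|w_\alpha|$. So $\Sg$ has the same value as at $\lambda=0$.
\end{proof}

\begin{remark}\label{rem:noncompact}
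Suppose that $\gf_+$ and $\gf_-$ are both nonzero. The maps in (c) are exactly those commuting with the maximal torus, so the flow preserves them. Since $\Sg$ is constant on them, they are all stationary. They form a noncompact set of BRF pairs with $\Eg=2n$.

Moreover, let $\lambda$ be a small negative multiple of an isomorphism between two subalgebras of type $\su(2)$, extended by zero. Then $\kappa(\lambda)<0$. So the bi-invariant pair $(Q,\rho)$ is not even a local maximum of $\Sg$, whereas in a definite class it is the global maximum~\cite[Theorem~B]{CYCN}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
\emph{The class.} Here $\gf_+=\su(3)$ and $\gf_-=\su(2)\oplus\su(2)$. A homomorphism $\su(2)\to\su(3)$ multiplies the trace form by $0$, $1$ or $4$, and an endomorphism of $\su(2)$ multiplies it by $0$ or $1$. The equation $3j_1-2j_2-2j_3=0$ has no nonzero solution with $j_1\in\{0,1,4\}$ and $j_2,j_3\in\{0,1\}$. So the class is not resonant. By Theorem~\ref{thm:existence} and Proposition~\ref{prop:bound}, every solution is immortal, with bounded $\scal(g_t)$ and $|H_t|_{g_t}$.

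Write the elements of $\tf$ as $\bigl(i\diag(t_1,t_2,t_3),\,i\diag(s_1,-s_1),\,i\diag(s_2,-s_2)\bigr)$. Consider the roots $\alpha_j=t_j-t_3$ and $\bar\alpha_j=2s_j$, for $j=1,2$, and the special subspace
\[
 \sfr=\{\alpha_1=\bar\alpha_1,\ \alpha_2=\bar\alpha_2\}.
\]
In the coordinates $\alpha_1,\alpha_2$ on $\sfr$, the quadratic form of $q$ is
\[
 2(\alpha_1^2-\alpha_1\alpha_2+\alpha_2^2)-\alpha_1^2-\alpha_2^2=(\alpha_1-\alpha_2)^2 .
\]
The vector $Z\in\sfr$ with $\alpha_1(Z)=\alpha_2(Z)=1$ therefore satisfies $q(Z,\sfr)=0$. No root vanishes identically on $\sfr$, so the centralizer of $\sfr$ is $\tf$.

\emph{The initial data.} Let $\varsigma$ be the involutive automorphism that interchanges the first two coordinates of $\mathbb C^3$ and the two factors $\su(2)$. It preserves $q$, $Q$ and $\sfr$. Let $\mathcal V$ be the space of maps $\lambda$ commuting with $\varsigma$ and with $\ad\sfr$. Comparing the weights of $\sfr$ shows that each $\lambda\in\mathcal V$ is a sum $\lambda_0+\lambda_1+\lambda_2$. Here $\lambda_0$ maps $\tf\cap\gf_+$ to $\tf\cap\gf_-$, and $\lambda_j$ is a complex-linear map from the root plane of $\alpha_j$ to that of $\bar\alpha_j$, with $\lambda_2=\varsigma\lambda_1\varsigma$.

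Choose $\lambda_1\ne0$. Let $u_1,v_1$ be an orthonormal basis of the plane of $\alpha_1$, and put $u_2=\varsigma u_1$ and $v_2=\varsigma v_1$. The vectors $[u_j,v_j]$ form a basis of $\tf\cap\gf_+$, so we can define $\lambda_0[u_j,v_j]=-[\lambda_ju_j,\lambda_jv_j]$. Then $\lambda\in\mathcal V$ and
\[
 \kappa(\lambda)=-6\sum_{j=1}^2|[\lambda_ju_j,\lambda_jv_j]|^2<0 .
\]
By Lemma~\ref{lem:family}(b), a small positive multiple of $\lambda$ gives a pair with $\Sg>c_Q/6$. We start the flow there. By Lemma~\ref{lem:family}(a) and uniqueness, the solution is $(g_{\lambda(t)},H_{\lambda(t)})$ with $\lambda(t)\in\mathcal V$. In particular, $g_t\le2Q$.

\emph{Absence of a limit.} Suppose that $\Vol(g_t)$ does not tend to zero. Then the solution has an accumulation point with positive definite metric. By Lemma~\ref{lem:basic}, this point is a BRF pair $(g,H)=(g_\lambda,H_\lambda)$ with $\lambda\in\mathcal V$ and $\Sg>c_Q/6$. By Lemma~\ref{lem:family}(c), $\lambda_1$ and $\lambda_2$ are nonzero.

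Put $\omega=q+\beta_\lambda$, and define $W\in\gf$ by $W^\flat=-\omega(Z,\cdot)$. The field $Z$ preserves $g$ and $\beta_\lambda$, so $D(Z,W)=0$ by \eqref{eq:cartan}. Since the pair is BRF, Lemma~\ref{lem:bochner} gives $D(W,Z)=0$. That is,
\[
 \Lie_Wg=0,\qquad dZ^\flat=\iota_WH .
\]
By construction $W$ commutes with $\sfr$, so $W\in\tf$. The first equation says that $\ad W$ commutes with $\lambda$. As $\lambda_1$ and $\lambda_2$ are nonzero, this forces $W\in\sfr$. Then $\Lie_W\beta_\lambda=0$, and \eqref{eq:cartan} turns the second equation into $dZ^\flat=-d(\omega(W,\cdot))$. The differential is injective on $\gf^*$, so $Z^\flat=-\omega(W,\cdot)$. Therefore
\[
 |Z|_g^2+|W|_g^2=-\omega(W,Z)-\omega(Z,W)=-2q(Z,W)=0,
\]
which is impossible because $Z\ne0$. Hence $\Vol(g_t)\to0$.
\end{proof}

\end{document}
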